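\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,array}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\area}{{\rm area}}
\newcommand{\sys}{{\rm sys}}
\newcommand{\scg}{{\rm scg}}
\newcommand{\length}{{\rm length}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Optimal bounds on Finsler punctured spheres]{Optimal upper bounds on the length of the shortest closed geodesic on non-reversible Finsler punctured spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\geq 3$, we find the best constant in the inequality between the length of the shortest closed geodesic and the Holmes--Thompson area of a complete Finsler sphere with $k$ punctures, without assuming that the metric is reversible. For $k\geq 4$, the constant is $2\sqrt{\pi/k}$, whatever the reversibility. For $k=3$, it depends on the reversibility, and we compute it for each value of this parameter. The bound for $k\geq4$ comes from a stronger inequality, which involves one closed geodesic for each end and holds in every genus.
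\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a sphere with $k$ punctures carrying a complete metric of finite area, and let $\scg(\Sigma)$ be the infimum of the lengths of its closed geodesics. We are looking for the best constant $c$ such that
\begin{equation}\label{eq:c}
\scg(\Sigma)\leq c\,\sqrt{\area(\Sigma)}.
\end{equation}
For Riemannian metrics, Croke~\cite{cro} obtained $c=31$, and Beach and Rotman~\cite{BR} obtained $c=2\sqrt2$ when $k\geq 2$. Jabbour and Sabourau~\cite{JS} then applied Loewner's inequality to ramified covers of the sphere. They found the optimal Riemannian constants $2^{1/2}3^{1/4}$ for $k=3$ and $2\cdot 3^{-1/4}$ for $k=4$, the latter being valid for all $k\geq4$, as well as the bound $c=4\sqrt{2/k}$.

Their main theorem has two Finsler versions, with the Holmes--Thompson area. For reversible metrics, they give $c=\sqrt{3\pi/2}$ if $k=3$ and $c=\sqrt\pi$ if $k\geq4$. For arbitrary Finsler metrics, they give $c=\sqrt{2\pi}$ and $c=\sqrt{4\pi/3}$, and optimality is left open.

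\medskip

In this article, we solve the Finsler problem for all $k\geq 3$. A loop is \emph{essential} if it is homotopic neither to a point nor into an end. We call a constant \emph{optimal} in a class of metrics if \eqref{eq:c} fails in this class for every smaller constant. Thus, all closed geodesics, essential or not, are taken into account in our optimality statements.

\begin{theorem}\label{theo:main}
Let $\Sigma$ be a sphere with $k\geq4$ punctures, endowed with a complete Finsler metric of finite area, reversible or not. Then $\Sigma$ has an essential closed geodesic $\gamma$ with
\begin{equation}\label{eq:main}
\length(\gamma)\leq 2\sqrt{\frac{\pi}{k}}\,\sqrt{\area(\Sigma)}.
\end{equation}
For every $k\geq 4$, the constant is optimal, already among reversible metrics.
\end{theorem}

With three punctures, non-reversible metrics behave differently. Following Rademacher~\cite{rad}, define the \emph{reversibility} of a Finsler metric $F$ as the supremum of $F(-v)/F(v)$ over nonzero vectors. Set
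\[
\kappa(\lambda)=\max\Big\{\lambda,\ \frac{2(\lambda+1)^2}{3(4\lambda-\lambda^2-1)}\Big\}\quad\mbox{for }1\leq\lambda\leq2,
\]
and $\kappa(\lambda)=2$ for $2\leq\lambda\leq\infty$.

\begin{theorem}\label{theo:three}
Let $\Sigma$ be a sphere with three punctures, endowed with a complete Finsler metric of finite area and reversibility at most~$\lambda$. Then $\Sigma$ has an essential closed geodesic $\gamma$ with
\begin{equation}\label{eq:three}
\length(\gamma)<\sqrt{\pi\kappa(\lambda)}\,\sqrt{\area(\Sigma)}.
\end{equation}
For every $\lambda\in[1,\infty]$, the constant is optimal.
\end{theorem}

For $\lambda\geq2$, the inequality is the one in~\cite{JS}, and only its optimality is new. For $\lambda=1$, we have $\pi\kappa=4\pi/3$, which is the ratio of the Finsler Calabi--Croke sphere of Buro and Merlin~\cite{BM}. The extremal metrics are modelled on the Calabi--Croke sphere with a hexagonal norm. Its shape changes abruptly at $\lambda=(2+\sqrt7)/3$, and it degenerates at $\lambda=2$ into the triangular norm of~\cite{ABT}.

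The next table compares the constants for unrestricted Finsler metrics.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c|}
\hline
 & $k=3$ & $k=4$ & $k=5$ & $k=6$\\
\hline\hline
constant in \cite{JS} & $2.506...$ & $2.046...$ & $2.046...$ & $2.046...$\\
\hline
optimal constant & $2.506...$ & $1.772...$ & $1.585...$ & $1.447...$\\
\hline
\end{tabular}
\end{center}

\noindent In particular, the reversible constant $\sqrt\pi$ is not optimal for $k=5,6$, contrary to what is stated in the arXiv version of \cite[Theorem~1.2]{JS}.

\medskip

Theorem~\ref{theo:main} follows from an inequality which provides a geodesic for each end. Let $\mathcal C_i$ be the set of free homotopy classes of products $ab$, where $a,b\in\pi_1(\Sigma)$ do not commute, $a$ is freely homotopic into the $i$-th end and $b$ is freely homotopic into some end. A typical example is a simple loop or a figure eight around two ends.

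\begin{theorem}\label{theo:sum}
Let $\Sigma$ be an orientable surface of genus $g$ with $k\geq1$ punctures and negative Euler characteristic, other than the three-punctured sphere. For every complete Finsler metric of finite area on~$\Sigma$, there are essential closed geodesics $\gamma_1,\dots,\gamma_k$, not necessarily distinct, with $[\gamma_i]\in\mathcal C_i$ and
\begin{equation}\label{eq:sum}
\sum_{i=1}^k\length(\gamma_i)^2\leq4\pi\,\area(\Sigma).
\end{equation}
Hence \eqref{eq:main} holds on $\Sigma$. For each genus, its constant is optimal for all sufficiently large~$k$.
\end{theorem}

For Riemannian metrics, \eqref{eq:main} improves the constant $2\cdot3^{-1/4}$ when $k\geq6$, and we show in Proposition~\ref{prop:five} that this constant is not optimal for $k=5$ either. We do not determine the optimal Riemannian constants for $k\geq5$. Our method also leaves aside the case $k\leq2$, and with it the remaining cases of the conjecture of~\cite{BR}.

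\medskip

To prove Theorem~\ref{theo:sum}, we surround the ends by disjoint half-cylinders, in the spirit of the disk packing arguments of \cite{BPS} and~\cite{JS}, and bound the area of each of them optimally. For reversible metrics, this bound follows from Ivanov's Finsler version of Pu's inequality~\cite{iva}. As Ivanov points out, his reduction of that inequality to a filling problem uses reversibility. We start instead from his estimate for cyclic families of distance functions, and treat the two directions along the boundary separately. Theorem~\ref{theo:three} uses the degree-three cover of \cite{sab,JS}, together with the symmetry that the stable norm inherits from it.

\section{Finsler metrics and Holmes--Thompson area}

Our Finsler metrics are positively homogeneous, smooth away from the zero section and strongly convex. The distance $d$ need not be symmetric. A metric is \emph{complete} if its closed forward balls are compact. In this case, the curves of bounded length starting from a compact set stay in a compact set.

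\begin{definition}
The \emph{Holmes--Thompson area} of a Finsler surface is $\frac1\pi\int|B_x^*|\,dx$, where $B_x^*$ is the dual unit disk at $x$ and $|\cdot|$ is the Lebesgue measure in the coordinates dual to~$x$.
\end{definition}

We will often \emph{cap off} an end. This means that we cut it along a circle, glue in a disk, and use on this disk a metric $\chi F+(1-\chi)\eta|\cdot|$, where $|\cdot|$ is Euclidean, $\eta>0$ is small and $\chi$ is a cutoff function supported in a thin collar. The area of the cap is arbitrarily small and the reversibility does not increase. The operation can be carried out equivariantly on a finite cyclic cover of the end.

We rely on two known results, neither of which requires reversibility.

\begin{theorem}[{\cite[Section~3]{iva}}]\label{theo:iva}
Let $D$ be an oriented Finsler disk and let $p_i$, $i\in\Z/n\Z$, be points of $\partial D$ in positive cyclic order. Then the functions $f_i=d(p_i,\cdot)$ satisfy
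\[
2\pi\,\area(D)\geq\sum_i\int_{\partial D}f_i\,df_{i+1}.
\]
\end{theorem}

\begin{theorem}[\cite{BI,ABT}, see also {\cite{BG}}]\label{theo:stable}
Let $\T^2$ be a Finsler torus and let $\sys(\T^2)$ be the length of its shortest noncontractible loop. The stable norm on $H_1(\T^2;\R)$ is at least $\sys(\T^2)$ on every nonzero integral class. The flat torus defined by this norm has area at most $\area(\T^2)$.
\end{theorem}

\section{The area of a cylindrical end}

\begin{lemma}\label{lem:disk}
Let $D$ be a Finsler disk with an isometric involution $\sigma$ which has no fixed point on $\partial D$. If $d(p,\sigma p)\geq c$ for every $p\in\partial D$, then $\area(D)\geq\frac2\pi c^2$.
\end{lemma}

\begin{proof}
If $p,p',q,q'\in\partial D$ are in cyclic order, possibly with coincidences, then shortest paths from $p$ to $q$ and from $p'$ to $q'$ meet. Exchanging their final parts gives
\begin{equation}\label{eq:cross}
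d(p,q)+d(p',q')\geq d(p,q')+d(p',q).
\end{equation}
Subdivide $\partial D$ by cyclically ordered points $p_i$, $i\in\Z/2N\Z$, with $p_{i+N}=\sigma p_i$, so that each arc has length at most $\delta=O(1/N)$ for the metric $F(v)+F(-v)$. Put $d_{i,j}=d(p_i,p_j)$ and
\[
\mu_{i,j}=d_{i+1,j+1}-d_{i+1,j}-d_{i,j+1}+d_{i,j}.
\]

\smallskip\noindent\emph{Step 1: discretization.}
By \eqref{eq:cross}, the function $h_i=f_{i+1}-f_i$ is nondecreasing along the positive arc from $p_{i+1}$ to $p_i$. Its increment on $[p_j,p_{j+1}]$ is $\mu_{i,j}$. Hence $\mu_{i,j}\geq0$ for $j\neq i$, and $\sum_{j\neq i}\mu_{i,j}\leq2\delta$. On $[p_j,p_{j+1}]$, we have $f_i\geq d_{i,j}-\delta$. On $[p_i,p_{i+1}]$, we have $0\leq f_i\leq\delta$, and the total variation of $h_i$ is at most $2\delta$. Since $\int f_i\,df_{i+1}=\int f_i\,dh_i$, Theorem~\ref{theo:iva} yields
\begin{equation}\label{eq:disc}
2\pi\,\area(D)\geq\sum_{i\neq j}d_{i,j}\,\mu_{i,j}-8N\delta^2.
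\end{equation}

\smallskip\noindent\emph{Step 2: two potentials.}
Shift the indices so that $m=d_{0,N}$ is the smallest of the numbers $d_{i,i+N}$. Then $m\geq c$. Define two sequences on $\Z$ by
\begin{align*}
\theta_j&=d_{0,j}\quad(0\leq j\leq N), & \theta_{j+N}&=\theta_j+m,\\
\varphi_j&=d_{0,j}\quad(-N\leq j\leq0), & \varphi_{j-N}&=\varphi_j+m.
\end{align*}
We claim that
\begin{equation}\label{eq:pot}
\begin{aligned}
\theta_j-\theta_i&\leq d_{i,j}&&\mbox{if } i\leq j\leq i+N,\\
\varphi_j-\varphi_i&\leq d_{i,j}&&\mbox{if } i-N\leq j\leq i.
\end{aligned}
\end{equation}
As $d_{i+N,j+N}=d_{i,j}$, we may assume in the first inequality that $0\leq i<N$. For $j\leq N$, it is the triangle inequality. For $j>N$, apply \eqref{eq:cross} to $p_{i-N},p_0,p_{j-N},p_i$ to get
\[
d_{i,j}+\theta_i=d_{i-N,j-N}+d_{0,i}\geq d_{i-N,i}+d_{0,j-N}\geq m+\theta_{j-N}=\theta_j.
\]
The second inequality is the first one for the opposite orientation of $\partial D$.

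Let $w_j=\theta_j-\varphi_j$. For $0\leq j\leq N$, we have $w_j=d_{0,j}-d_{N,j}+m$. This is nondecreasing in $j$, by \eqref{eq:cross} applied to $p_N,p_0,p_j,p_{j+1}$. Since $w_{j+N}=w_j+2m$, the whole sequence $w$ is nondecreasing.

\smallskip\noindent\emph{Step 3: summation by parts.}
Let $e_{i,j}$ be the left-hand side of \eqref{eq:pot} in the corresponding range of indices. Both expressions equal $0$ for $j=i$, and they equal $m$ for $j=i+N$ and $j=i-N$, respectively. So $e$ is well defined on $(\Z/2N\Z)^2$, vanishes on the diagonal and satisfies $e\leq d$. Therefore,
\[
\sum_{i\neq j}d_{i,j}\,\mu_{i,j}\geq\sum_{i,j}e_{i,j}\,\mu_{i,j}=\sum_{i,j}d_{i,j}\,\nu_{i,j},
\]
where $\nu_{i,j}=e_{i,j}-e_{i-1,j}-e_{i,j-1}+e_{i-1,j-1}$. If $j\not\equiv i,i+N$, the four terms of $\nu_{i,j}$ are given by the same potential, and they cancel. The diagonal does not contribute, as $d_{i,i}=0$. Finally,
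\[
\nu_{i,i+N}=2m-(m+\varphi_i-\varphi_{i-1})-(m+\theta_{i-1}-\theta_i)=w_i-w_{i-1}\geq0.
\]
These $2N$ numbers add up to $4m$. So the sum in \eqref{eq:disc} is at least $4m^2\geq4c^2$, and we conclude by letting $N\to\infty$.
\end{proof}

\begin{proposition}\label{prop:end}
Let $H\simeq S^1\times[0,\infty)$ be a complete Finsler half-cylinder. If every noncontractible loop of $H$ meeting $\partial H$ has length at least $c$, then $\area(H)\geq c^2/\pi$.
\end{proposition}

\begin{proof}
Cut $H$ along a circle at forward distance greater than $c$ from $\partial H$. Take the double cover of the compact part and cap it off equivariantly. We obtain a disk $D$ with an isometric involution $\sigma$ and with $\area(D)\leq2\,\area(H)+\varepsilon$. A path of length less than $c$ from $p\in\partial D$ to $\sigma p$ would not reach the cap, so it would project to a noncontractible loop of $H$. Thus Lemma~\ref{lem:disk} applies.
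\end{proof}

\section{Proof of the main inequality}

In this section, we prove \eqref{eq:sum}, which implies \eqref{eq:main}. Optimality is proved in Section~\ref{sec:extremal}.

Fix an auxiliary complete hyperbolic metric of finite area on $\Sigma$, so that $\pi_1(\Sigma)$ is a Fuchsian group acting on the universal cover $\tilde\Sigma$. The essential classes are those of the hyperbolic elements. For each parabolic fixed point $v$, let $P_v\simeq\Z$ be its stabilizer. Choose equivariantly disjoint horoballs $E_v$ centered at these points, and let $K\subseteq\Sigma$ be the compact complement of the projections of their interiors. Lengths and distances refer to the Finsler metric unless otherwise stated.

\begin{lemma}\label{lem:ess}
If $v\neq w$, $a\in P_v\setminus\{1\}$ and $b\in P_w\setminus\{1\}$, then $ab$ is hyperbolic.
\end{lemma}

\begin{proof}
Up to conjugation, $a=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$ with $t\neq0$, so that $ab$ has trace $2+t$. The group has no elliptic element, so $ab$ is hyperbolic unless $t=-4$. In that case, $\langle a,b\rangle$ is conjugate to the level two congruence subgroup, and the three-punctured sphere is a finite cover of $\Sigma$. Its Euler characteristic is $-1$, so the cover has degree one, which is excluded.
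\end{proof}

\begin{proof}[Proof of \eqref{eq:sum}]
By Lemma~\ref{lem:ess}, the classes in $\mathcal C_i$ are essential, so their loops meet $K$. By completeness and Ascoli's theorem, there is a shortest such loop~$\gamma_i$, and it is a closed geodesic. Put $c_i=\frac12\length(\gamma_i)$. For $v$ lying over the $i$-th end, define
\[
f_v(x)=\inf_{a\in P_v\setminus\{1\}}d(x,ax),\qquad U_v=\{x\in\tilde\Sigma\mid f_v(x)<c_i\}.
\]
The function $f_v$ is continuous and $P_v$-invariant.

\smallskip\noindent\emph{The sets $U_v$ are pairwise disjoint.}
Suppose that $x\in U_v\cap U_w$, where $v\neq w$ lie over the ends $i$ and $j$. There are nontrivial $a\in P_v$ and $b\in P_w$ with
\[
d(x,abx)\leq d(x,ax)+d(x,bx)<c_i+c_j\leq\max\{\length(\gamma_i),\length(\gamma_j)\}.
\]
This is impossible, since the conjugacy class of $ab$ belongs to $\mathcal C_i\cap\mathcal C_j$.

\smallskip\noindent\emph{The set $U_v$ lies in a horoball centered at $v$.}
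Take a path of length less than $c_i$ from $x$ to $ax$, with $a\in P_v\setminus\{1\}$. If it lies in some $E_w$, then $a$ preserves $E_w$, so $w=v$. Otherwise, its projection is a loop meeting $K$, which stays in a fixed compact set. Its hyperbolic length is then bounded. This bounds the hyperbolic displacement of $x$ under $a$, and places $x$ in a fixed horoball centered at~$v$.

\smallskip\noindent\emph{Construction of half-cylinders.}
Consider $f_v$ on the cylinder $Z=\tilde\Sigma/P_v$. The end of $Z$ corresponding to $v$ has finite area. By Proposition~\ref{prop:end}, it contains a noncontractible loop $\alpha$ of length less than $c_i/2$, and $f_v<c_i/2$ along $\alpha$. By the previous step, $f_v\geq c_i$ near the other end of $Z$.

Fix a small $\varepsilon>0$. Take a smooth function $\varepsilon$-close to $f_v$ and a regular value of it in $(c_i-2\varepsilon,c_i-\varepsilon)$. The part of the level set lying between $\alpha$ and the other end is a finite union of circles which separates the two ends of $Z$. One of these circles, say $\Gamma$, is noncontractible, and
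\[
c_i-3\varepsilon<f_v<c_i\quad\mbox{along }\Gamma.
\]
Let $H_i\subseteq Z$ be the half-cylinder bounded by $\Gamma$ on the side of~$v$. By Proposition~\ref{prop:end},
\begin{equation}\label{eq:Hi}
\area(H_i)\geq(c_i-3\varepsilon)^2/\pi.
\end{equation}

Make this choice once for each end and lift it equivariantly. We get half-planes $\tilde H_v\subseteq\tilde\Sigma$ whose boundaries lie in the sets $U_v$, and hence are pairwise disjoint. Each $\tilde H_v$ lies in a horoball centered at~$v$. If two of them met, the boundary of one, say $\partial\tilde H_w$, would lie in the other one, $\tilde H_v$. This cannot happen: the $P_w$-invariant curve $\partial\tilde H_w$ accumulates at $w$, whereas $\tilde H_v$ accumulates at infinity only at~$v$.

Thus $H_1,\dots,H_k$ embed disjointly in $\Sigma$. Adding up \eqref{eq:Hi} and letting $\varepsilon\to0$, we obtain $\sum c_i^2\leq\pi\,\area(\Sigma)$, which is \eqref{eq:sum}.
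\end{proof}

\section{Ramified covers}

Let $\omega=e^{2\pi i/3}$ and $\zeta=e^{\pi i/3}$. We identify $\C$ with its dual through the Euclidean product and write $z\wedge z'={\rm Im}(\bar zz')$. The support function of a convex body $K\subseteq\C$ is denoted by $h_K$. The reversibility of $h_K$ is at most $\lambda$ if and only if $-K\subseteq\lambda K$; for $\lambda=\infty$, this condition is void.

\begin{lemma}\label{lem:convex}
Let $K$ be a convex body with $\omega K=K$ and $-K\subseteq\lambda K$, such that $h_K\geq1$ on $\Z[\omega]\setminus\{0\}$. Then $|K|\geq2\sqrt3/\kappa(\lambda)$. For every $\lambda$, equality holds for some such body.
\end{lemma}

\begin{proof}
Note that $0\in K$ and $\lambda^{-1}\zeta K\subseteq K$. We bound $|K|$ from below by the areas of $\omega$-invariant polygons which are star-shaped about $0$ and have their vertices in $K$.

Suppose that $K$ contains a point $z$ with $|z|\geq2/\sqrt3$. The orbit of $z$ gives $|K|\geq\sqrt3$, and the orbits of $z$ and $\zeta z/\lambda$ give $|K|\geq2\sqrt3/\lambda$. This suffices, since $\kappa(\lambda)\geq\min\{\lambda,2\}$.

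Otherwise, as $h_K(1)\geq1$ and $h_K(\zeta)\geq1$, the body $K$ contains points
\[
\xi=1+is,\qquad\eta=\zeta(1-it),\qquad|s|,|t|<1/\sqrt3.
\]
Replacing $K$ with its complex conjugate changes the signs of $s$ and $t$. So we may assume that $u=(s+t)/2\geq0$. We have $st\leq u^2$ and
\[
\xi\wedge\eta=\tfrac{\sqrt3}2(1-st)-u,\qquad
\eta\wedge\omega\xi=\tfrac{\sqrt3}2(1-st)+u,\qquad
\eta\wedge\zeta\xi=2u.
\]
The orbits of $\xi$ and $\eta$ give
\[
|K|\geq A(u)=\tfrac{3\sqrt3}2(1-u^2)\geq\sqrt3,
\]
which settles the case $\lambda\geq2$. Assume that $\lambda\leq2$. The points $\xi$, $\eta$, $\zeta\xi/\lambda$, $\zeta\eta/\lambda$, $\omega\xi$ have nondecreasing arguments, so their orbits give
\[
|K|\geq B(u)=\tfrac32\Big[(1+\lambda^{-2})\big(\tfrac{\sqrt3}2(1-u^2)-u\big)+\frac{4u}\lambda\Big].
\]
Let $u_0=\sqrt3\,(\lambda-1)/(\lambda+1)\in[0,1/\sqrt3]$. Substitution shows that
\[
A(u_0)=B(u_0)=\frac{3\sqrt3\,(4\lambda-\lambda^2-1)}{(\lambda+1)^2},\qquad
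B(1/\sqrt3)=\frac{2\sqrt3}\lambda.
\]
Since $A$ is decreasing on $[0,u_0]$ and $B$ is concave on $[u_0,1/\sqrt3]$, the area of $K$ is at least the smaller of these two numbers, which is $2\sqrt3/\kappa(\lambda)$.

For the equality case, we may assume that $\lambda\leq2$. Let $K_1$ be the convex hull of the orbits of $\xi$ and $\eta$ for $s=t=u_0$. Its area is $A(u_0)$. The points $\eta$ and $\omega\xi$ have imaginary part $(\sqrt3-u_0)/2$, and so do $\zeta\xi/\lambda$ and $\zeta\eta/\lambda$. The last two points therefore lie on a side of $K_1$, and $-K_1\subseteq\lambda K_1$. Next, let $\Delta$ be the triangle spanned by the orbit of $1+i/\sqrt3$, and let $K_2$ be the convex hull of $\Delta\cup(-\Delta/\lambda)$. Its area is $2\sqrt3/\lambda$, and $-K_2\subseteq\lambda K_2$.

Both support functions are at least $1$ at the sixth roots of unity. Both bodies contain the disk of radius $1/\sqrt3$ about $0$, and all other nonzero elements of $\Z[\omega]$ have modulus at least $\sqrt3$. So $K_1$ and $K_2$ satisfy the assumptions, and one of them achieves equality.
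\end{proof}

\begin{proof}[Proof of \eqref{eq:three}]
Let $R$ be the right-hand side of \eqref{eq:three}. Choose disjoint neighborhoods $E_i$ of the three ends, and smaller ones $E_i'$ at forward distance greater than $R$ from $\Sigma\setminus E_i$. Take the cyclic cover of degree three ramified over the punctures, see \cite[Section~3]{JS}, and cap off its ends equivariantly inside the preimages of the $E_i'$. This gives a Finsler torus of reversibility at most $\lambda$, with $\area(\T^2)<3\,\area(\Sigma)$.

The deck transformation is an isometry, and it acts on $H_1(\T^2;\Z)\simeq\Z[\omega]$ as multiplication by $\omega$. The stable norm is therefore $\omega$-invariant, and its reversibility is at most $\lambda$. By Theorem~\ref{theo:stable}, it is of the form $\sys(\T^2)\,h_K$ with $K$ as in Lemma~\ref{lem:convex}. Since $\Z[\omega]$ has covolume $\sqrt3/2$, the same theorem gives
\[
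\pi\,\area(\T^2)\geq\tfrac{\sqrt3}2\,|K|\,\sys(\T^2)^2\geq\frac3{\kappa(\lambda)}\,\sys(\T^2)^2.
\]
Hence $\sys(\T^2)<R$. A shortest noncontractible loop of $\T^2$ is not contained in one of the three disks lying over the $E_i$, so it does not reach the caps. It projects to a closed geodesic of $\Sigma$ with the same length. This geodesic is essential, since a homotopy to a point or into an end would lift to a contraction in $\T^2$.
\end{proof}

Ramified covers also give a Riemannian improvement in the only case not covered by Theorem~\ref{theo:main}.

\begin{proposition}\label{prop:five}
There is a constant $c<2\cdot3^{-1/4}$ such that \eqref{eq:c} holds for every complete Riemannian metric of finite area on the five-punctured sphere.
\end{proposition}

\begin{proof}
Cap off the ends far away, as above, and mark a point in each cap. Any four of the marked points define a ramified double cover $\T^2$. If $\tau$ is its conformal modulus in the standard fundamental domain, Loewner's length-area argument gives $\sys(\T^2)^2\leq2\,\area(\Sigma)/{\rm Im}\,\tau$. As above, a shortest noncontractible loop avoids the caps and projects to a closed geodesic of $\Sigma$.

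Let $y$ be the largest of the five values of ${\rm Im}\,\tau$. It is a continuous function on the moduli space of five distinct points, and it tends to infinity when a cross-ratio degenerates. So it attains its minimum $y_0\geq\sqrt3/2$. If equality held, sending one point to infinity would leave four points in the plane, any three of which form an equilateral triangle. Thus $y_0>\sqrt3/2$, and $c=\sqrt{2/y_0}$ works.
\end{proof}

\section{Extremal metrics}\label{sec:extremal}

Let $X$ be a closed oriented Euclidean surface with conical singularities. Let $P\subseteq X$ be a finite set containing all the singularities of angle less than $2\pi$. A \emph{broken geodesic} is a nonconstant closed polygonal curve which is locally minimizing for the Euclidean metric away from~$P$. A norm on $\R^2$ which is invariant under the holonomy defines a singular flat Finsler metric on~$X$.

\begin{lemma}\label{lem:smooth}
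Let $N$ be a smooth strongly convex norm invariant under the holonomy of $X$. Assume that $N$ is reversible if $X$ has a singularity outside $P$, and that every broken geodesic has $N$-length at least $L$. Then, for every $\varepsilon>0$, there is a complete Finsler metric on $X\setminus P$, with reversibility at most that of $N$, such that
\[
\area\leq\area(X,N)+\varepsilon\quad\mbox{and}\quad\scg\geq L-\varepsilon.
\]
\end{lemma}

\begin{proof}
We change $N$ in the disks of small radius $\rho$ about the singularities and the points of $P$. Let $r$ be the Euclidean distance to the center of such a disk.

\smallskip\noindent\emph{Near a point of $P$.}
Pass from $N$ to the Euclidean norm through $(1-\chi)N+\chi|\cdot|$, where $\chi$ is a slowly varying function of $\log r$. For constant $\chi$, the geodesics are straight lines. So their Euclidean curvature can be made an arbitrarily small multiple of $1/r$, and then $r$ has no local maximum along a geodesic. Once the metric is Euclidean, replace the tip of the cone with a complete cusp of revolution of small area, whose parallels strictly shrink towards the end. No closed geodesic is contained in the modified disk, whose area is $O(\rho^2)$.

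\smallskip\noindent\emph{Near a singularity outside $P$.}
We use Crofton's formula to prescribe the geodesics, as in~\cite{AB}. Write $N(v)=\int_0^\pi|v\wedge e^{i\phi}|\,m(\phi)\,d\phi$, where $m$ is smooth, positive and invariant under the holonomy. Round off the tip of the infinite cone within the radius $\rho^3$, so as to get a smooth plane of revolution $g_\rho$ with nonpositive curvature. On its space of unoriented geodesics, choose a smooth function $\hat m$ with values between $\min m$ and $\max m$, which agrees with $m$ on the lines missing the disk of radius $2\rho^3$. Set
\[
N_1(v)=\int_0^\pi|v\wedge e_\phi|_{g_\rho}\,\hat m(\ell_\phi)\,d\phi,
\]
where $\ell_\phi$ is the geodesic through the base point of $v$ with unit direction $e_\phi$. This is a reversible Finsler metric, uniformly comparable to $g_\rho$. By Crofton's formula, the $N_1$-length of a curve is a weighted count of its crossings with $g_\rho$-geodesics. Hence $N_1$ and $g_\rho$ have the same unparametrized geodesics.

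For $\rho/2\leq r\leq\rho$, the densities $\hat m$ and $m$ differ only on an interval of directions of size $O(\rho^2)$. So $N_1-N$ and its fiber derivative are $O(\rho^2)$ on unit vectors. Interpolate on this annulus by $F=N+\chi(N_1-N)$, with $|d\chi|=O(1/\rho)$. The geodesics of $N$ and $N_1$ are straight there. The Euler--Lagrange equation of $F$ thus reads
\[
\Big(F+\frac{\partial^2F}{\partial\phi^2}\Big)\,\kappa_0=O(\rho),
\]
where $\kappa_0$ is the Euclidean curvature of the geodesic. The factor on the left is at least $2\min m$. Consequently, the geodesics of the new metric have $g_\rho$-curvature $O(\rho)$ throughout the disk, whose area is $O(\rho^2)$.

\smallskip\noindent\emph{Passage to the limit.}
Suppose that there are closed geodesics of length less than $L-\varepsilon$ for a sequence $\rho\to0$. Each of them visits the cusps a bounded number of times, since a line leaving a cusp runs for a definite length before entering another modified disk. Replace each visit with two radii. Away from $P$, these curves have curvature $O(\rho)$ for nonpositively curved metrics converging to that of~$X$. They are therefore asymptotically minimizing on balls of a fixed size, and they cannot shrink to a point. A subsequence converges to a broken geodesic of $N$-length at most $L-\varepsilon$, a contradiction.
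\end{proof}

The norms used below are polygonal. By convolving over rotations, adding a small multiple of the Euclidean norm and rescaling, we approximate them from above by smooth strongly convex norms, keeping their symmetries and the bound on their reversibility. So it is enough to compute with the polygonal norms.

\begin{proof}[Optimality in Theorem~\ref{theo:three}]
Let $X$ be the quotient of $\C$ by the group generated by the translations in $\Z[\omega]$ and the rotation $\omega$. This is the Calabi--Croke sphere. Let $P$ be the set of its three singularities. Endow $X$ with the norm $h_K$, where $K$ is extremal in Lemma~\ref{lem:convex}. Then
\[
\area(X)=\frac1\pi\cdot\frac1{2\sqrt3}\cdot|K|=\frac1{\pi\kappa(\lambda)}.
\]
A broken geodesic avoiding $P$ lifts to a segment whose endpoints differ by a nonzero element of $\Z[\omega]$. Otherwise, start it at a point of $P$. The preimage of this point is a coset of $\Z[\omega]$, so the endpoints of a lift again differ by an element of $\Z[\omega]$. We can make this element nonzero by rotating, if necessary, the last segment of the lift about its starting point. In both cases, the length is at least $1$, and Lemma~\ref{lem:smooth} applies with $L=1$.
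\end{proof}

\begin{proof}[Optimality in Theorems~\ref{theo:main} and~\ref{theo:sum}]
Take a simple graph $G$ with $k$ edges and no triangle, embedded in a closed oriented surface so that each face is a disk bounded by a simple cycle without chords. On the sphere, a cycle of length $k\geq4$ will do. In genus $g$, subdividing every edge of a simplicial triangulation at least once gives such a graph for all large~$k$.

Put a point at the center of each face and join it to the vertices of this face. This cuts the surface into $k$ quadrilaterals, one for each edge $e$ of~$G$. Replace the quadrilateral of $e$ with the cell
\[
Q_e=[-1,1]^2/(z\sim-z).
\]
The endpoints of $e$ correspond to $\pm(1,0)$ and $\pm(0,1)$, and the two face centers to $\pm(1,1)$ and $\pm(1,-1)$. We obtain a surface $X$ tiled by $2k$ unit squares, in which the cells are embedded disks. The angle is $\pi$ at the center $o_e$ of each cell. It is at least $2\pi$ at the vertices of $G$, which have degree at least two, and at the centers of the faces, which have at least four sides. Let $P$ be the set of the $k$ points $o_e$, and endow $X$ with the $\ell^\infty$-norm. Then $\area(X)=4k/\pi$. By Lemma~\ref{lem:smooth}, it suffices to show that every broken geodesic $\gamma$ has length at least
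\[
4=2\sqrt{\pi/k}\,\sqrt{\area(X)}.
\]

Let $\hat X$ be the Euclidean metric completion of the universal cover of $X\setminus P$. It is a CAT(0) square complex by the link condition, see~\cite{BH}, with infinite angles over $P$. Lift $\gamma$ periodically, turning by more than $\pi$ at each point over~$P$. We get a geodesic line translated by a deck transformation $a$. In particular, $a$ has no fixed point in $\hat X$.

If $\gamma$ meets no vertex of the tiling, slide it along its flat cylinder until it does. Call a side or a diagonal of a square a \emph{step}. Up to symmetry, a segment between two consecutive vertices on $\gamma$ develops onto a vector $(n,n')$ with integers $n\geq n'\geq0$, and it has length $n$. Within the squares it crosses, it can be deformed into the path through the points $(j,\lfloor jn'/n\rfloor)$, which has $n$ steps. So if $\gamma$ has length less than $4$, some vertex $x$ of $\hat X$ is joined to $ax$ by at most three steps.

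These steps project to a closed path in $X$. A step never joins two face centers or two points of $P$, and it joins two vertices of $G$ only if they are adjacent in~$G$. Since $G$ is simple and has no triangle, and since its faces are bounded by simple cycles without chords, a closed path of at most three steps lies in a single cell $Q_e$. Then $a$ preserves a component of the preimage of $Q_e$, and fixes its unique point over $o_e$. This contradiction completes the proof.
\end{proof}

\end{document}
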